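\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openproblem}[theorem]{Open problem}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}

\title{The largest bisection closed family has $n(\ln n)^{1/2+o(1)}$ members}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\theta\in(0,1)$ be rational. A family of subsets of $[n]$ is \emph{fractional $\{\theta\}$-intersecting} if any two distinct members $A,B$ satisfy $|A\cap B|\in\{\theta|A|,\theta|B|\}$. For $\theta=\frac12$ it is called \emph{bisection closed}. Balachandran, Mathew and Mishra conjectured that bisection closed families have $O(n)$ members. We show that for every integer $b\ge2$ the largest fractional $\{\frac1b\}$-intersecting family has $n(\ln n)^{1/2+o(1)}$ members. The main part of the work is a construction with $\Omega\big(n\sqrt{\ln n}/(\ln\ln n)^{3/2}\big)$ sets.
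\end{abstract}

\section{Introduction}
\label{sec:intro}

Write $[n]=\{1,\ldots,n\}$. By Fisher's inequality \cite{Fisher}, a family of subsets of $[n]$ in which all pairwise intersections have the same positive size has at most $n$ members. If $s$ intersection sizes are allowed, the theorems of Ray-Chaudhuri and Wilson \cite{RW} and of Frankl and Wilson \cite{FW} give the bound $O(n^s)$.

Balachandran, Mathew and Mishra \cite{BMM} asked what remains of these results when intersections are prescribed as fractions of the sizes of the sets. For a set $L$ of rationals in $[0,1)$, they call a family \emph{fractional $L$-intersecting} if for any two distinct members $A,B$ there is $\theta\in L$ with $|A\cap B|\in\{\theta|A|,\theta|B|\}$. The case $L=\{\theta\}$ corresponds to Fisher's inequality. Let $f_\theta(n)$ be the largest size of such a family on $[n]$. It is proved in \cite{BMM} that $f_\theta(n)=O(n\ln^2n/\ln\ln n)$, and that $f_\theta(n)=O(n\ln n)$ if the denominator of $\theta$ is prime. For \emph{bisection closed} families, where $\theta=\frac12$, that paper gives two examples of size $\frac{3n}2-2$ and conjectures that $f_{1/2}(n)=O(n)$.

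A linear bound has since been proved for hierarchically closed families \cite{BBKMS} and for families whose members have size $O(n^{1/3})$ \cite{BDS}. Balachandran and Sankarnarayanan \cite{BS} related families with two set sizes to symmetric designs and improved the lower bound for some $n\le15$. They remark that they know no example with $2n$ members, for any $\theta$.

Our main result is the following construction.

\begin{theorem}
\label{thm:lower}
For every integer $b\ge2$ there is $c_b>0$ such that, for all sufficiently large $n$,
\[
f_{1/b}(n)\ge c_b\,\frac{n\sqrt{\ln n}}{(\ln\ln n)^{3/2}}.
\]
\end{theorem}

A much shorter argument shows that the power of $\ln n$ is the correct one.

\begin{theorem}
\label{thm:upper}
For every rational $\theta\in(0,1)$ we have $f_\theta(n)=O_\theta(n\sqrt{\ln n})$.
\end{theorem}

Thus $f_{1/b}(n)=n(\ln n)^{1/2+o(1)}$. In particular the conjecture of \cite{BMM} is false, and the two theorems determine by how much it fails, up to a factor $(\ln\ln n)^{3/2}$.

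The family in Theorem~\ref{thm:lower} is a union of uniform classes. The sets in class $u$ have size $bz_u$ and meet one another in $z_u$ points, while sets from classes $u$ and $v$ meet in $z_u$ or $z_v$ points. After constants are subtracted, each class is therefore an orthogonal system of squared norm $(b-1)z_u$, and the inner products between two classes take two values that differ by exactly $|z_u-z_v|$. We first let $k$ classes share one space with the correct differences. We then adjust the norms, which costs a factor $\ln k$, and finally we adjust the constants. This gives $\Omega(nk/\ln k)$ sets as soon as $\ln n$ exceeds a constant times $k^2\ln k$.

Section~\ref{sec:lower} develops the necessary tools and proves Theorem~\ref{thm:lower}. Section~\ref{sec:upper}, which can be read on its own, proves Theorem~\ref{thm:upper}. In Section~\ref{sec:discussion} we apply the results to the rank problem of \cite{BMM} and list what remains open.

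\section{The lower bound}
\label{sec:lower}

Fix $b$ and two distinct primes $p,p'>4b$. In this section all constants may depend on $b,p,p'$, and $x\asymp y$ means that $x/y$ lies between two positive constants. The lemmas are stated for $p$ and will be used for both primes.

\subsection{Some auxiliary lemmas}

Let $\Gamma$ be an elementary abelian $p$-group of order $q>1$. Define $e(0)=1-1/q$ and $e(\gamma)=-1/q$ for $\gamma\in\Gamma\setminus\{0\}$. A \emph{word} on a finite set $\Omega$ is a function $f$ from a subset $\supp f\subseteq\Omega$ to $\Gamma$. Its \emph{weight} is $|\supp f|$. The \emph{product} of two words is
\[
\langle f,g\rangle=\sum_{\omega\in\supp f\cap\supp g}e\big(f(\omega)-g(\omega)\big).
\]
The graphs of $f$ and $g$, as subsets of $\Omega\times\Gamma$, share $\langle f,g\rangle+|\supp f\cap\supp g|/q$ points.

We say that $f$ and $g$ have \emph{correlation} $t$ if, for some $\gamma_0$, we have $\langle f+\gamma,g\rangle=t\,e(\gamma+\gamma_0)$ for all $\gamma\in\Gamma$. Equivalently, $\sum_\omega\chi(f(\omega)-g(\omega))=t\chi(\gamma_0)$ for every nontrivial character $\chi$. Words of correlation $0$ are \emph{orthogonal}. The character form shows that correlations are preserved on passing to a quotient of $\Gamma$, and that they multiply under the tensor product $(f\otimes g)(\omega,\omega')=f(\omega)+g(\omega')$.

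A \emph{difference matrix} is a matrix over $\Gamma$ with pairwise orthogonal rows. For each power $Q\ge q$ of $p$, fix an additive surjection $\pi:\F_Q\to\Gamma$. Then $H_Q=(\pi(xy))_{x,y}$ is a $Q\times Q$ difference matrix. A \emph{net} of length $T$ and size $M$ is a system of words $\nu_{\rho,\gamma}$, for $\rho\in[M]$ and $\gamma\in\Gamma$, all with support $[T]$, such that
\[
\langle\nu_{\rho,\gamma},\nu_{\rho',\gamma'}\rangle=T\,\one[\rho=\rho']\,e(\gamma-\gamma').
\]
The rows of a difference matrix and their translates form a net.

We use nets to \emph{flatten} words. Suppose that $\Omega$ is partitioned into \emph{bundles} of size at most $M$, and that each word in some collection has at most one point of its support in each bundle. Number the points of every bundle. Replace the bundle by $T$ new coordinates, and replace the value $\gamma$ at its $\rho$th point by $\nu_{\rho,\gamma}$. This multiplies every product by $T$, and a word that meets every bundle acquires full support. If the net comes from a difference matrix, then flattening commutes with translation, so it also multiplies correlations by $T$.

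Our first lemma gives almost square difference matrices. It adds the weights of anticommuting pieces, as in the theory of orthogonal designs \cite{Seberry}. It realizes the required signs by quadratic Gauss sums, an idea of de Launey and Dawson \cite{dLD}.

\begin{lemma}
\label{lem:dm}
There is a constant $C_1$ with the following property. Let $t$ be a positive integer, let $0<\eta\le\frac12$, and let $\Lambda\ge(qt/\eta)^{C_1}$ be a power of $p$. Then there is a difference matrix over $\Gamma$ with $t\Lambda$ columns and at least $(1-\eta)t\Lambda$ rows.
\end{lemma}

\begin{proof}
Write $qt=n_1+\cdots+n_r$, where each $n_j\ge q$ is a power of $p$ and $r=O(1+\ln t)$. Give the edge of the cube $\{0,1\}^r$ at $x$ in direction $j$ the sign $(-1)^{x_1+\cdots+x_{j-1}}$. The signs around each square multiply to $-1$.

Let $\F$ be the smallest field of characteristic $p$ and order at least $\max(q,100^r)$. Assign distinct elements $a_x\in\F$ to the even vertices $x$ of the cube. For each odd vertex $y$, choose $a_y$ so that the quadratic character of $a_x-a_y$ is the sign of $xy$ for all $r$ neighbours $x$. By Weil's bound \cite[Theorem 5.41]{LN} there are at least $2^{-r}|\F|-r\sqrt{|\F|}-r>0$ choices.

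Let $Q$ be a large power of $p$, and let $G$ be the product of $\Z_t$ with an elementary abelian group of order $qQ$. In the second factor choose a subgroup $V$ of order $\max n_j$ and subgroups $V_j\le V$ of orders $n_j$. Regard each $V_j$ as a field. Put $Q'=Q-3|V|$, which is an even multiple of $|V|$. At most two cosets of $V$ are their own negatives. Hence there are disjoint sets $R_1,\ldots,R_r\subseteq G$, each a union of cosets of $V$, with $R_j=-R_j$ and $|R_j|=Q'n_j$. The rest of $G$, denoted by $R_0$, has size $3|V|qt$. Let $s_j(\sigma)$, for $\sigma\in[Q']$, represent the cosets of $V_j$ in $R_j$.

Fix $\sigma\in[Q']$. For an even vertex $x$ and $(w,z)\in\F\times G$, define a word $f^\sigma_{x,w,z}$ as follows. For each $j$, let $y$ be the neighbour of $x$ in direction $j$, and let $\epsilon=(-1)^{x_j}$. For $w'\in\F$ and $v\in V_j$, the word takes the value
\[
\pi\Big(\frac{(w-w')^2}{a_x-a_y}\Big)+\epsilon\,\pi(v^2)
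\quad\text{at the coordinate}\quad
\big(\sigma,\ y,\ w',\ z+\epsilon(s_j(\sigma)+v)\big).
\]
These words have weight $|\F|qt$. We check that they are pairwise orthogonal.

Apply a nontrivial character $\chi$, and put $\psi=\chi\circ\pi$. The $(x,y)$ block of the resulting complex matrix is $C_{xy}\otimes D_j$ if $x_j=0$, and $C_{xy}\otimes D_j^*$ if $x_j=1$. The $D_j$ and $D_j^*$ are convolutions on $G$, so they commute, and $D_jD_j^*=n_jI$ because $p$ is odd. The matrix $C_{xy}$ is a convolution on $\F$. Its eigenvalue at the frequency $\zeta$ is
\[
\operatorname{sign}(xy)\ \psi\big(-(a_x-a_y)\zeta^2/4\big)\sum_{w\in\F}\psi(w^2).
\]
Thus $C_{xy}C_{xy}^*=|\F|I$, and $C_{xy}C_{x'y}^*$ depends on $y$ only through $\operatorname{sign}(xy)\operatorname{sign}(x'y)$. If $x$ and $x'$ are at distance two, their two common neighbours give the same product of the $D$'s and opposite signs, so their contributions cancel. This proves orthogonality.

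For $Q'<\sigma\le Q$, let $f^\sigma_{x,w,z}$ be zero on $|\F|qt$ coordinates of its own. For each row $h$ of $H_Q$, concatenate the words $f^\sigma_{x,w,z}+H_Q(h,\sigma)$ over $\sigma\in[Q]$. We obtain $2^{r-1}|\F||G|Q$ pairwise orthogonal words.

Form bundles indexed by $\F\times G$. The coordinate $(\sigma,y,w',z')$ goes into bundle $(w',z')$. The $|\F||R_0|$ coordinates owned by $(x,w,z)$ go, one each, into the bundles in $\F\times(z+R_0)$. Since $R_j=-R_j$, every word meets every bundle exactly once. Each bundle has size $2^{r-1}(Q'+|\F||R_0|)$, which is at most $(1+\eta/2)2^{r-1}Q$ for a suitable $Q=(qt/\eta)^{O(1)}$.

Put $\Lambda'=\Lambda/(|\F|qQ)$. Take as many disjoint copies of the system as possible, merging corresponding bundles, while keeping the bundle size at most $\Lambda'$. If $C_1$ is large, this size is at least $(1-\eta/2)\Lambda'$. Flattening with $H_{\Lambda'}$ gives $|\F||G|\Lambda'=t\Lambda$ columns and at least $(1-\eta)t\Lambda$ rows.
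\end{proof}

The next lemma loses a constant factor, but it applies to far more lengths. As with partial Hadamard matrices (see \cite{dLG}), we concatenate a bounded number of matrices of Paley type. We use three known results.
\begin{itemize}
\item For powers $q$ of the fixed odd prime $p$ and large $x\ge q^3$, there are $\Omega(x/(q\ln x))$ primes congruent to $1$ modulo $q$ in $(x,2x]$. This follows from the prime number theorem of Barban, Linnik and Chudakov \cite{BLC}.
\item For $d\ge1$, the number of $a\le x$ with both $qa+1$ and $q(a+d)+1$ prime is $O\big(\frac d{\varphi(d)}\frac x{\ln^2x}\big)$, uniformly in $d$ and in the power $q$ of $p$ \cite[Theorem 2.3]{HR}.
\item Kneser's theorem \cite[Theorem 5.5]{TV} gives $|hB|\ge h|B+S|-(h-1)|S|$, where $S$ is the stabilizer of the $h$-fold sumset $hB$ in a finite abelian group. Consequently, if $B$ has density at least $\delta$ and $h\ge2/\delta$, then $hB$ is a coset of the subgroup generated by $B-B$.
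\end{itemize}

\begin{lemma}
\label{lem:net}
There are an integer $C$ and a constant $c_0>0$ such that every positive multiple $T$ of $q^C$ is the length of a net over $\Gamma$ of size at least $c_0T$.
\end{lemma}

\begin{proof}
Let $\ell\equiv1\pmod q$ be prime. Identify $\Gamma$ with $\F_q$. Fix a bijection $\iota:\Z_q\to\F_q$ and a surjective homomorphism $\operatorname{ind}:\F_\ell^*\to\Z_q$. Let $x\in\F_\ell$ and $\gamma\in\Z_q$, and let $a$ run over representatives of $\F_q^*/\{\pm1\}$. Define a word on the pairs $(y,s)\in(\F_\ell\cup\{\infty\})\times\F_q$ by
\[
\nu_{(x,a),\iota(\gamma)}(y,s)=
\begin{cases}
\iota(\gamma+\operatorname{ind}(x-y))+as,&y\notin\{x,\infty\},\\
\iota(\gamma)+as,&y=\infty,\\
\iota(\gamma)-as,&y=x.
\end{cases}
\]
A value of $y$ at which two words have different slopes contributes $0$ to their product. If $a=a'$ and $x\ne x'$, the slopes agree exactly when $y\notin\{x,x'\}$. For these $y$ the ratio $(x-y)/(x'-y)$ runs once through $\F_\ell^*$, so the product is again $0$. We thus have a net of length $q(\ell+1)$ and size $\ell(q-1)/2$.

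Given a net $\nu$ and a difference matrix $D$, the words $(\tau,\tau')\mapsto\nu_{\rho,\gamma+D(i,\tau')}(\tau)$ form a net indexed by the pairs $(\rho,i)$. Lengths and sizes multiply. Nets can also be concatenated: lengths add, and the smallest size is retained.

Let $Q\ge q^3$ be a large power of $p$. Put $x=Q/q$, and let $\mathcal A$ be the set of $a$ for which $qa+1$ is a prime in $(Q,2Q]$. Then $|\mathcal A|=\Omega(x/\ln x)$. The sieve bound shows that $a_1+a_2=a_3+a_4$ has $O(x^3/\ln^4x)$ solutions in $\mathcal A$. By Cauchy--Schwarz, the image $B$ of $\mathcal A+\mathcal A$ in $\Z_x$ has density at least a constant $\delta>0$. Fix a power $h\ge2/\delta$ of $p$. The subgroup generated by $B-B$ has index dividing $h$. Hence $hB$ is this subgroup, and it contains all multiples of $h$.

Put $t=h(q-2)$. By Lemma~\ref{lem:dm} with $\eta=\frac12$, for some power $\Lambda=q^{O(1)}$ of $p$ there is a difference matrix with $t\Lambda$ columns and at least half as many rows. If $C$ is large, then $T=\Lambda qT'$, where $T'$ is a multiple of $hq$ exceeding any desired fixed power of $q$. Take $Q$ maximal with $Q\le T'/(10h)$. Choose a prime $\ell_0\equiv1\pmod{hq}$ with $Q<t\ell_0\le2Q$. Then $hq$ divides $T'-t(\ell_0+1)-4h$. By the previous paragraph there are primes $\ell_1,\ldots,\ell_{2h}\equiv1\pmod q$ in $(Q,2Q]$ with
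\[
T'=t(\ell_0+1)+\sum_{i=1}^{2h}(\ell_i+1)+jQ
\]
for an integer $j$, and $0\le j=O(1)$. Concatenate nets of lengths $\Lambda qt(\ell_0+1)$ and $\Lambda q(\ell_i+1)$ with $j$ copies of $H_{\Lambda qQ}$. Each of them has size $\Omega(T)$.
\end{proof}

\subsection{A labelled graph}
\label{sec:graph}

Let $k$ be large, and let $P$ be the power of $p$ in $[k^8,pk^8)$. Over any field $\F$ with more than $k$ elements there are subspaces $V_1,\ldots,V_k$ of $\F^{6(k-1)}$ with
\begin{equation}
\label{eq:subspaces}
\dim V_i=3(k-1),\qquad \dim(V_i\cap V_j)=j-1\quad(i<j).
\end{equation}
To see this, take pairwise independent vectors $v_0,\ldots,v_k\in\F^2$. For $l\in[k-1]$, consider the subspaces of $(\F^2\otimes\F^2)\oplus\F^2$ given by $(v_i\otimes\F^2)\oplus\F v_i$ for $i\le l$, and by $(\F^2\otimes v_i)\oplus\F v_0$ for $i>l$. Two of them meet trivially if both indices are at most $l$, and in a line otherwise. Now take the direct sum over $l$.

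Use \eqref{eq:subspaces} over $\F_{P^2}$, and let $\Xi$ be the dual of the ambient space. Our graph has vertex set $\mathcal V=V_1^*\sqcup\cdots\sqcup V_k^*$, and we call $V_i^*$ \emph{level} $i$. Choose $o_i\in V_i^*$ so that $o_i$ and $o_j$ differ on $V_i\cap V_j$ whenever $i\ne j$; a random choice works. Each $\xi\in\Xi$ indexes a \emph{clique of colour $1$}, with vertices $\xi|_{V_i}$, and a \emph{clique of colour $2$}, with vertices $\xi|_{V_i}+o_i$. An \emph{edge} is a pair contained in one of these cliques. We record three facts.
\begin{enumerate}
\item[(G1)] Each vertex lies in $d=P^{6(k-1)}$ cliques of each colour.
\item[(G2)] The cliques through an edge between levels $i<j$ all have the same colour. Their indices form a coset of the annihilator $\Xi_{ij}$ of $V_i+V_j$, and $|\Xi_{ij}|=P^{2(j-1)}$.
\item[(G3)] The cliques of each colour split into $d$ partitions of $\mathcal V$. For this, take the cosets of a common complement to the annihilators of the $V_i$.
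\end{enumerate}

For $l\in[k-1]$ choose a multiple $y_l$ of $l(l+1)$ with $1+2k^{-6}\le y_l/P\le1+3k^{-6}$. Put $F_i=y_iy_{i+1}\cdots y_{k-1}$, with $F_k=1$. The labels in the next lemma serve as a cheaper substitute for Heath-Brown's sets of integers in which every difference divides its two terms \cite{HB}.

\begin{lemma}
\label{lem:labels}
There are a power $C_0$ of $P$, a power $r=O(\ln k)$ of $p$, distinct integers $c(u)$ for $u\in\mathcal V$, and a set $\mathcal G$ of at least half of the vertices, such that the following hold.
\begin{enumerate}
\item[(a)] We have $|\mathcal V|^3\le C_0P\le c(u)\le\exp(O(k\ln k))$, and $F_i$ divides $c(u)$ on level $i$.
\item[(b)] For $u,v$ on levels $i<j$, the integer $U_{uv}=U_{vu}=(c(v)-c(u))/F_j$ satisfies
\[
1+2k^{-6}\le U_{uv}/(C_0P^{2j-k})\le1+2k^{-4}.
\]
\item[(c)] For $u\in\mathcal G$, the cliques $\kappa$ of each colour through $u$ split into groups of size $r$, in each of which the numbers $\prod_{v\in\kappa\setminus\{u\}}U_{uv}$ have greatest common divisor $1$.
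\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the set of primes that are at most $4k$ or divide $F_1$, and let $M=F_1\prod_{\ell\in\mathcal Q}\ell$. Write $v_\ell$ for the $\ell$-adic valuation. Define $c_i$ modulo $M$ by
\[
c_i\equiv\ell^{v_\ell(F_i)}\big(1+(i\bmod(\ell-1))\big)\pmod{\ell^{v_\ell(F_1)+1}}\qquad(\ell\in\mathcal Q).
\]
If $j-i\ge\ell-1$, then $\ell$ divides $y_i\cdots y_{j-1}$. It follows that $v_\ell(c_j-c_i)=v_\ell(F_j)$ for all $i<j$ and $\ell\in\mathcal Q$.

Let $C_0$ be the least power of $P$ exceeding $(MP^k|\mathcal V|)^3$. Independently for each $u$ on level $i$, choose $c(u)$ uniformly among the first $I=\lfloor C_0/M\rfloor$ integers that exceed $(1+k^{-4})C_0P^i$ and are congruent to $c_i$ modulo $M$. Then (a) holds. The ratio in (b) is $1+k^{-4}+O(k^{-5})$, and no prime in $\mathcal Q$ divides any $U_{uv}$. The labels are at most $I^2$, and they are distinct with probability $1-o(1)$.

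Let $r_0$ be the least power of $p$ exceeding $2\log_2k$. Some $\xi_i\in\Xi$ vanishes on $V_i$ and on no other $V_j$. For $u$ on level $i$, cut the lines in direction $\xi_i$ into pieces of size $r_0$. This splits the cliques of each colour through $u$ into blocks of $r_0$ cliques that pairwise share only $u$. Condition on $c(u)$. The probability that the $r_0$ products in a block have a common prime factor is at most
\[
\sum_{4k<\ell\le I^2}\Big(\frac k\ell+\frac kI\Big)^{r_0}
\le\sum_{\ell>4k}\Big(\frac{2k}\ell\Big)^{r_0}+I^2\Big(\frac{2k}I\Big)^{r_0}=o(1).
\]
By Markov's inequality we may fix distinct labels so that, for at least half of the vertices, at least half of the blocks of each colour have no common factor. Let $\mathcal G$ be the set of these vertices. Merge the blocks into groups of $p$ blocks, each containing a block with no common factor, and put $r=pr_0$.
\end{proof}

\subsection{Words with prescribed correlations}

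\begin{lemma}
\label{lem:clique}
Suppose that $\ln|\Gamma|=O(k\ln k)$. There are powers $N,\Lambda_0,\varpi_1,\ldots,\varpi_k$ of $p$, with $N=(\Lambda_0C_0P)^2$ and $\ln N=O(k^2\ln k)$, for which the following hold. For each clique $\kappa$ there are a set $\Omega_\kappa$ of size at most $(1+1/k)N$ and words $f^\kappa_{u,a}$ on it, for $u\in\kappa$ and $a\in[N]$, such that:
\begin{enumerate}
\item[(a)] For fixed $\kappa$ and $u$, with $u$ on level $i$, the $N$ words are pairwise orthogonal and have a common support. Its size is
\[
\delta_u(\kappa)=\varpi_iF_i\prod_{v\in\kappa\setminus\{u\}}U_{uv}\ \in\ [N,(1+k^{-2})N].
\]
\item[(b)] For every edge $uv$ and all $a,a'$, the words $f^\kappa_{u,a}$ and $f^\kappa_{v,a'}$ have correlation $\Lambda_0|c(u)-c(v)|$ for exactly one clique $\kappa$ through $uv$. They are orthogonal for the other cliques through $uv$.
\end{enumerate}
\end{lemma}

\begin{proof}
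A \emph{layer} consists of a set $\Omega$ and, for each $i\in[k]$, pairwise orthogonal words $f_{i,x}$ on $\Omega$ of weight $\delta_i$, indexed by an $\F_P$-space $X_i$. All $X_i$ have the same cardinality $X$, and we require the following.
\begin{itemize}
\item For $i<j$ there are linear surjections $L_{ij}:X_i\to Y_{ij}$ and $L_{ji}:X_j\to Y_{ij}$. The words $f_{i,x}$ and $f_{j,y}$ have correlation $g_{ij}$ if $L_{ij}x=L_{ji}y$, and are orthogonal otherwise.
\item There are linear surjections $L_i:X_i\to Y_i$ such that, for each $\omega\in\Omega$, the set of $x$ with $\omega\in\supp f_{i,x}$ is empty or a coset of $\ker L_i$.
\item There are powers $\bar\delta_i,\bar g_{ij}$ of $P$, called the \emph{nominal} values, with $|Y_i|=X/\bar\delta_i$ and $|Y_{ij}|=X\bar g_{ij}^2/(\bar\delta_i\bar\delta_j)$.
\end{itemize}
The \emph{excess} of the layer is $|\Omega|/X$. A tensor product of layers is a layer, and all the numerical parameters multiply. We use layers of two kinds.

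\emph{Partition layers.} Partition $[k]$, and give each part $S$ a difference matrix with $t_S$ columns and $\bar t_S\le t_S$ rows, where $\bar t_S$ is a power of $P$. A part for which no matrix is specified gets a $1\times1$ matrix. In an $\F_P$-space $E$ of size $\max\bar t_S^{\,2}$, choose subspaces $E_S$ of sizes $\bar t_S$ that pairwise meet trivially. Enlarge each coset of $E_S$ by $t_S-\bar t_S$ new points, and identify the enlarged coset with the columns of the matrix of $S$. The words of $i\in S$ are all rows placed on all these enlarged cosets. They are indexed by $X_i=(E/E_S)\times\F_{\bar t_S}$.

Here $\delta_i=t_S$ and $\bar\delta_i=\bar t_S$. If $i,j\in S$, then $g_{ij}=t_S$, $\bar g_{ij}=\bar t_S$ and $Y_{ij}=X_i$. If $i\in S$ and $j\in S'\ne S$, then $g_{ij}=\bar g_{ij}=1$ and $Y_{ij}=E/(E_S+E_{S'})$. The excess is at most $\prod_St_S/\bar t_S$.

\emph{The subspace layer.} Let $\Lambda\ge|\Gamma|$ be a power of $P$, and take the subspaces \eqref{eq:subspaces} of $E=\F_\Lambda^{6(k-1)}$. The words of $i$ are $\omega\mapsto\pi(\phi(\omega-\omega_0))$ on the cosets $\omega_0+V_i$, where $\phi\in V_i^*$ and the representatives $\omega_0$ are fixed. Here
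\[
X_i=(E/V_i)\times V_i^*,\qquad Y_{ij}=\big(E/(V_i+V_j)\big)\times(V_i\cap V_j)^*.
\]
We have $\delta_i=\bar\delta_i=\Lambda^{3(k-1)}$ and $g_{ij}=\bar g_{ij}=\Lambda^{j-1}$. The excess is $1$.

Fix a power $\Lambda$ of $P$ with $\ln\Lambda=O(k\ln k)$, large enough for Lemma~\ref{lem:dm} to apply with $\eta=k^{-6}$ and $t$ equal to any $U_{uv}$ or $y_l$. For a clique $\kappa=\{u_1,\ldots,u_k\}$, with $u_i$ on level $i$, take the tensor product of the following layers.
\begin{enumerate}
\item For each residue modulo $k$, take the partition into singletons and the pairs $\{i,j\}$ whose sum has this residue. The pair $i<j$ gets $U_{u_iu_j}\Lambda$ columns and $C_0P^{2j-k}\Lambda$ rows.
\item For each $l\in[k-1]$, take the partition into $[l]$ and singletons. The part $[l]$ gets $y_l\Lambda$ columns and $P\Lambda$ rows.
\item Take the subspace layer.
\item Take the partition with one part and the matrix $H_\Phi$, where $\Phi$ is the largest nominal weight produced by items 1--3.
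\item Take the partition into singletons, with matrices $H_Q$ chosen so that every nominal weight becomes $\bar\delta=(\Phi\Lambda^kC_0P)^2$.
\end{enumerate}
For $i<j$ the resulting layer has
\[
g_{ij}=U_{u_iu_j}\Lambda\cdot F_j\Lambda^{k-j}\cdot\Lambda^{j-1}\cdot\Phi=\Phi\Lambda^k\big(c(u_j)-c(u_i)\big),
\qquad
\bar g_{ij}=\Phi\Lambda^kC_0P^j.
\]
The weight $\delta_i$ is $F_i\prod_{j\ne i}U_{u_iu_j}$ times a power of $p$ that depends only on $i$, and $1\le\delta_i/\bar\delta\le1+k^{-2}$. The excess is at most $(1+2k^{-4})^{k^2}\le1+1/k$, and $\ln X=O(k^2\ln k)$. The spaces and linear maps depend only on nominal values, so they are the same for all cliques.

Let $\Sigma$ be an $\F_P$-space of size $X/\bar\delta$, which is at least $\Lambda$. Then $|Y_i|=|\Sigma|$, and $|Y_{ij}|=|\Sigma||\Xi_{ij}|$ by (G2). This identity is the reason for our choice of graph. Choose $\F_P$-linear maps $s_i:\Xi\oplus\Sigma\to X_i$ such that
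\begin{equation}
\label{eq:generic}
L_is_i:\Sigma\to Y_i
\quad\text{and}\quad
L_{ij}s_i-L_{ji}s_j:\Xi_{ij}\oplus\Sigma\to Y_{ij}
\quad\text{are bijective.}
\end{equation}
For random $s_i$, each of these at most $k^2$ conditions fails with probability at most $2/P$, so such maps exist.

Let $\kappa$ have index $\xi$. For $a=(x,h)\in X_i\times\Sigma$, consider the word
\[
(\sigma,\omega)\longmapsto f_{i,\,x+s_i(\xi,\sigma)}(\omega)+H_{|\Sigma|}(h,\sigma)
\]
on $\Sigma\times\Omega$. For fixed $i$ these $N=X|\Sigma|=\bar\delta|\Sigma|^2$ words are pairwise orthogonal. By the first condition in \eqref{eq:generic}, either all of them meet the bundle $\Sigma\times\{\omega\}$ exactly once, or none of them meets it. Flattening with $H_{|\Sigma|}$ gives words $f^\kappa_{u_i,a}$ satisfying (a), on $|\Sigma||\Omega|\le(1+1/k)N$ coordinates.

Finally, fix an edge between levels $i<j$ and indices $(x,h)$ and $(y,h')$. By (G2) and the second condition in \eqref{eq:generic}, there is exactly one pair $(\xi,\sigma)$, with $\xi$ indexing a clique through the edge, for which $L_{ij}(x+s_i(\xi,\sigma))=L_{ji}(y+s_j(\xi,\sigma))$. This proves (b) with $\Lambda_0=\Phi\Lambda^k|\Sigma|$.
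\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

The weights in Lemma~\ref{lem:clique} are all divisible by a large power of $p$. To reach the exact set sizes, we combine the constructions for $p$ and $p'$. Primed symbols refer to $p'$.

\subsubsection*{Parameters.}
The classes are indexed by $\mathcal U=\mathcal G\times\mathcal G'$. Put $K=|\mathcal U|$. For $u\in\mathcal U$, let $c(u)$ and $F(u)$ be the label and the number $F_i$ of its first coordinate. Define $c'(u)$ and $F'(u)$ from its second coordinate. Two classes are \emph{joined in colour} $s\in\{1,2\}$ if their second coordinates agree and their first coordinates form an edge of colour $s$. Colours $3$ and $4$ are defined symmetrically from $p'$. No pair is joined in two colours.

Let $Z=(\max c)(\max c')$, so that $K^3\le Z\le\exp(O(k\ln k))$. Choose powers $q\asymp Z^{20}$ of $p$ and $q'\asymp Z^{30}$ of $p'$. Colour $s$ uses a group of order $q_s$, where
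\[
(q_1,q_2,q_3,q_4)=(q,\ pq,\ q',\ p'q').
\]
Apply Lemma~\ref{lem:clique} to the groups of orders $pq$ and $p'q'$, and pass to quotients for colours $1$ and $3$.

The last free parameter is a multiple $R_0$ of $(pp')^C$, where $C$ is valid in Lemma~\ref{lem:net} for both primes. Call a quantity \emph{moderate} if it is bounded by $\exp(O(k^2\ln k))$ independently of $R_0$. We assume that $R_0\ge\exp(C_2k^2\ln k)$, with $C_2$ so large that $R_0$ dominates all the moderate quantities below.

Choose moderate powers $\Theta$ of $p$ and $\Theta'$ of $p'$ with $\Theta^2dNq\asymp\Theta'^2d'N'q'$. Choose primes $R\asymp R_0\Theta$ and $R'\asymp R_0\Theta'$. For a large integer constant $C_3$, put
\[
\Lambda_1=C_3\lceil K/k\rceil R_0\Theta,\qquad G=\Lambda_1q\Lambda_0,\qquad \Pi=(d/r)(pq)^{C+1}\max_i\varpi_i,
\]
and define $\Lambda_1',G',\Pi'$ in the same way, with the same $C_3$. Also put
\[
n_0=\frac Kk\,R^2dNq\ \asymp\ \frac Kk\,R'^2d'N'q'.
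\]
Since $N=(\Lambda_0C_0P)^2$, we have $G'/G\asymp\sqrt{q'd/(qd')}\;C_0P/(C_0'P')$. Hence $Z^3\le G'/G\le Z^7$.

For each $u$ there are moderate integers $x(u)\in\Pi F(u)\Z$ and $x'(u)\in\Pi'F'(u)\Z$ with
\begin{equation}
\label{eq:bezout}
\Theta q\,x(u)+\Theta'q'\,x'(u)=(b-1)\big(\Theta q\Lambda_0c(u)+\Theta'q'\Lambda_0'c'(u)\big).
\end{equation}
Indeed, let $g=\gcd(\Theta q\Pi F(u),\Theta'q'\Pi'F'(u))$. The part of $g$ prime to $p$ divides $F(u)$, and hence $c(u)$. The $p$-part of $g$ divides $F'(u)\le Z$, and hence $q$. So $g$ divides $qc(u)$, and by symmetry it divides $q'c'(u)$.

Let $W$ be a multiple of $(b-1)\Pi F_1$ nearest to $(1+\frac3{2k})RdN$. Put $m_0=(pq-1)/(p-1)$ and
\[
W_1(u)=W+m_0x(u),\qquad W_2(u)=W-(m_0-1)x(u).
\]
Define $W',W_3(u),W_4(u)$ symmetrically. Finally, put
\[
z_u=\frac{2(\Lambda_1qW+\Lambda_1'q'W')}{b-1}+Gc(u)+G'c'(u).
\]
Then $z_u\asymp n_0$. From \eqref{eq:bezout} and the bounds on $G'/G$ we get
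\begin{gather}
\Lambda_1q\big(W_1(u)+W_2(u)\big)+\Lambda_1'q'\big(W_3(u)+W_4(u)\big)=(b-1)z_u,\label{eq:norm}\\
G\le|z_u-z_v|\le2GZ^8\qquad(u\ne v).\label{eq:gaps}
\end{gather}
We describe Steps 1 and 2 for $p$. They are also carried out for $p'$.

\subsubsection*{Step 1: words of weight $W_s(u)$.}
Fix $s\in\{1,2\}$ and $u\in\mathcal U$, and let $\kappa$ range over the cliques of colour $s$ through the first coordinate of $u$. There are multiples $T_u(\kappa)$ of $(pq)^{C+1}$ in $[(1+\frac1k)R,(1+\frac2k)R]$ such that, in every group from Lemma~\ref{lem:labels}(c),
\begin{equation}
\label{eq:group}
\sum_{\kappa\text{ in the group}}T_u(\kappa)\delta_u(\kappa)=\frac rd\,W_s(u).
\end{equation}
To find them, start with equal values that satisfy \eqref{eq:group} up to rounding. By Lemma~\ref{lem:clique}(a), these values are $(1+\frac3{2k}+O(k^{-2}))R$. The numbers $\delta_u(\kappa)$ in a group have greatest common divisor $\varpi_iF(u)$, and $\Pi F(u)$ divides $W_s(u)$. So moderate corrections make \eqref{eq:group} exact.

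Identify $\tau\in[T_u(\kappa)]$ with a pair $(\tau_1,\tau_2)\in[q_s]\times[T_u(\kappa)/q_s]$. By Lemma~\ref{lem:net} there are nets $\nu^\kappa$ of lengths $T_u(\kappa)/q_s$ and common size $\lfloor c_0R/q_s\rfloor$. Index the columns of $H=H_{q_sd/r}$ by pairs (group, $\tau_1$), and write $[\kappa]$ for the group of $\kappa$. For each row $h$ of $H$ put
\[
\phi_{\rho,h,\gamma}(\kappa,\tau)=\nu^\kappa_{\rho,\ \gamma+H(h;[\kappa],\tau_1)}(\tau_2).
\]
Sum first over $\tau_2$, then within each group using \eqref{eq:group}, and then over the columns of $H$. This gives
\begin{equation}
\label{eq:mix}
\sum_{\kappa,\tau}\delta_u(\kappa)\,e\big(\phi_{\rho,h,\gamma}(\kappa,\tau)-\phi_{\tilde\rho,\tilde h,\tilde\gamma}(\kappa,\tau)\big)
=W_s(u)\,\one[(\rho,h)=(\tilde\rho,\tilde h)]\,e(\gamma-\tilde\gamma).
\end{equation}

We now lay out the coordinates. Take a \emph{shared} copy of $\Omega_\kappa$ for each element of $\mathcal G'$, each clique $\kappa$ of colour $s$, each $\tau\in[R]$ and each \emph{height} $y\in\F_R$. This copy is available to the classes with that second coordinate and with first coordinate in $\kappa$. Also take a \emph{private} copy of $\supp f^\kappa_{u,a}$ for each $u$, each $\kappa$ through it, each $\tau$ with $R<\tau\le T_u(\kappa)$ and each height $y$.

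Choose distinct elements $\alpha_u\in\F_R$ for $u\in\mathcal U$. The words of class $u$ in colour $s$ are indexed by $(\beta,a,\rho,h,\gamma)$, with $\beta\in\F_R$ and $a\in[N]$. For every $\kappa$ and $\tau\in[T_u(\kappa)]$, such a word equals
\[
f^\kappa_{u,a}+\phi_{\rho,h,\gamma}(\kappa,\tau)
\quad\text{on the copy for $(\kappa,\tau)$ at height }\beta+\alpha_u\tau.
\]
It is undefined elsewhere. There are $\asymp R^2dNq/r$ words in each class. Words that differ only in $\gamma$ form an \emph{$s$-part}, and each class has $O(R^2dN)$ such parts.

Within a class, words with different $\beta$ have disjoint supports, and words with different $a$ are orthogonal. By \eqref{eq:mix}, the product of two words of class $u$ is therefore
\[
W_s(u)\big(\one[\text{same word}]-\one[\text{same $s$-part}]/q_s\big).
\]
If $u$ and $v$ are joined in colour $s$, then a word of $u$ and a word of $v$ have the same height for exactly one $\tau\in[R]$. By Lemma~\ref{lem:clique}(b), their product is $\Lambda_0|c(u)-c(v)|(E-1/q_s)$ for some $E\in\{0,1\}$. For all other pairs of classes the supports are disjoint.

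\subsubsection*{Step 2: a common support.}
Replace each coordinate over a group of order $q_s$ by $(q_s-1)/(p-1)$ coordinates over $\Z_p$, one for each nonzero linear functional up to scalars. This multiplies products by $q_s/p$. In colour $1$, also repeat each new coordinate $p$ times. Products in both colours have now been multiplied by $q$. A coordinate has become $m_0-1$ coordinates in colour $1$, and $m_0$ coordinates in colour $2$. Within each class, pair words of the two colours that have the same $\beta$, concatenate each pair, and discard the unpaired words.

A \emph{fibre} is a set of $R$ coordinates that differ only in height. The words of class $u$ each use one coordinate from each of the same
\[
(m_0-1)W_1(u)+m_0W_2(u)=(2m_0-1)W=:\Upsilon
\]
fibres. This number does not depend on $u$, which is why we use two colours for each prime.

We arrange the fibres in $\Upsilon$ \emph{stacks}. Fix $\tau\in[R]$, a colour, and one of the $d$ partitions in (G3). For each clique of this partition and each element of $\mathcal G'$, number the corresponding shared fibres consecutively. Fibres with the same number form a stack belonging to $\tau$. Each class uses at most one fibre of a stack. At most $(1+\frac1k)dN(2m_0-1)\le\Upsilon/R$ stacks belong to each $\tau$.

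Add empty stacks so that there are $\Upsilon$ in all, with $\Upsilon_\tau\in\{\lfloor\Upsilon/R\rfloor,\lceil\Upsilon/R\rceil\}$ belonging to $\tau$. Put the private fibres of $u$, one each, into the stacks in which $u$ has no fibre yet. Shift the heights in each private fibre so that, in every stack belonging to $\tau$, the words use height $\beta+\alpha_u\tau$. Every class now uses exactly one fibre of every stack.

The stacks belonging to $\tau$ contain $O(K\Upsilon_\tau/k)$ fibres. For shared fibres this holds because there are $|\mathcal V|d/k\le2|\mathcal G|d/k$ cliques of each colour. For private fibres it holds because each class already uses at least $dN(2m_0-1)=(1-O(1/k))\Upsilon_\tau$ shared fibres there.

Number these stacks by $\Z_{\Upsilon_\tau}$. For $j\in\Z_{\Upsilon_\tau}$, form a bundle by taking, for each $y=0,\ldots,R-1$, the coordinates at height $y$ in stack $j+y$. Each word meets each bundle exactly once. Since $\Upsilon_\tau$ is moderate, a bundle has size at most
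\[
\lceil R/\Upsilon_\tau\rceil\cdot O(K\Upsilon_\tau/k)=O(RK/k).
\]
If $C_3$ is large, Lemma~\ref{lem:net} lets us flatten with a net over $\Z_p$ of length $\Lambda_1$. All words then have the same support, of size $\Lambda_1\Upsilon\asymp n_0$.

Within each class, pair the words for $p$ with those for $p'$, again discarding unpaired words. To each pair associate the disjoint union of the two graphs. We obtain $\Omega(kn_0/\ln k)$ sets in all, on $O(n_0)$ points. They all have size $\sigma_0=\Lambda_1\Upsilon+\Lambda_1'\Upsilon'$. Put $\lambda=\Lambda_1\Upsilon/p+\Lambda_1'\Upsilon'/p'$. By \eqref{eq:norm}, for $A$ in class $u$ and $\tilde A$ in class $v$,
\begin{equation}
\label{eq:stage}
|A\cap\tilde A|=\lambda+
\begin{cases}
(b-1)z_u\one[A=\tilde A]-\sum_{s=1}^4B_s(u)\one[\text{same $s$-part}],&u=v,\\
|z_u-z_v|(E-1/q_s),&u,v\text{ joined in colour }s,\\
0,&\text{otherwise.}
\end{cases}
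\end{equation}
Here $E\in\{0,1\}$ depends on the two sets. The coefficients are the integers $B_s(u)=\Lambda_1qW_s(u)/q_s$ for $s=1,2$, and similarly for $s=3,4$. Thus $B_s(u)\asymp n_0/q_s$, and a class has $O(kB_s(u)/K)$ $s$-parts. Taking $A=\tilde A$ gives
\[
B(u):=\sum_sB_s(u)=(b-1)z_u+\lambda-\sigma_0.
\]
As $p,p'>4b$, we have $4b\lambda\le\sigma_0-\lambda\le(b-1)z_u$, so $\lambda\le z_u/4$.

\subsubsection*{Step 3: removing the dependence on the parts.}
Let $w\asymp k^2$ and $K_1\in[K,pK)$ be powers of $p$. We work over a group of order $w$, and give the classes distinct rows of $H_{K_1}$. A \emph{round} is the following operation, performed on new points.

Let $T_s(u)$ be the largest multiple of $w^C$ with $K_1T_s(u)\le B_s(u)$. Give the $s$-parts of $u$ distinct words $\nu_{\rho,\gamma}$ of a net of length $T_s(u)$, using as few values of $\rho$ as possible. There are $O(kT_s(u))$ parts, so the net of Lemma~\ref{lem:net} is large enough. For a set $A$ of class $u$, concatenate the words of its four parts to obtain a word on the interval $[\sum_sT_s(u)]$. Tensor this word with the row of $u$, and add the graph of the result to $A$. All classes use the same coordinates here. Finally, for each $s$-part, add $B_s(u)-K_1T_s(u)<Z$ new points to all its sets.

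Declare two sets of a class to be in the same new $s$-part if they received the same $\rho$. The round then replaces the term $B_s(u)\one[\text{same $s$-part}]$ in \eqref{eq:stage} by the corresponding term for the new parts, with coefficient $B_s^{(1)}(u)=K_1T_s(u)/w$. It also adds $\min(B^{(1)}(u),B^{(1)}(v))$ to every intersection between classes $u$ and $v$, including $u=v$, where $B^{(1)}=\sum_sB_s^{(1)}$.

Perform $J$ rounds, where $J$ is least with $n_0/(qw^J)\le G/w^2$. After $j\le J$ rounds the coefficients are
\[
B_s^{(j)}(u)=B_s(u)/w^j+O(Z)\ \ge\ Z^5.
\]
Each round divides the number of parts by $w$ and rounds up, so a class still has $O(kB_s^{(j)}(u)/K)$ $s$-parts. Hence every round is possible. Together the rounds use $O((w+kZ)n_0/q)=o(n_0)$ points.

We finish with a different operation. Let $T_s(u)$ now be the largest multiple of $w^C$ with $(1-1/w)T_s(u)\le B_s^{(J)}(u)$. Give the $s$-parts of $u$ words $\nu_{\rho,0}$ with distinct $\rho$, from a net of length $T_s(u)$ on coordinates reserved for $(u,s)$. This is possible because $k/K=o(1)$. Add the graphs to the sets, together with $B_s^{(J)}(u)-(1-1/w)T_s(u)$ new points for each part. The terms involving parts disappear. All intersections within class $u$ also increase by $T(u)/w$, where $T(u)=\sum_sT_s(u)$. By the choice of $J$,
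\begin{equation}
\label{eq:T}
\Omega(G/w^3)\le T(u)\le O(G/w^2).
\end{equation}
The graphs just added to class $u$ lie in a set of $wT(u)$ points. Add this whole set to every member of every class $v$ with $z_v>z_u$. This last operation also uses $o(n_0)$ points.

\subsubsection*{Step 4: correcting the constants.}
For sets $A$ and $\tilde A$ in classes $u$ and $v$ with $z_u\le z_v$, we now have
\begin{equation}
\label{eq:final}
|A\cap\tilde A|=\lambda_{uv}+(b-1)z_u\one[A=\tilde A]+(z_v-z_u)E,\qquad E\in\{0,1\},
\end{equation}
where the integer $\lambda_{uv}$ depends only on the classes. With $\psi=w^{-1}+\cdots+w^{-J}$, it satisfies
\[
\lambda_{uv}=\lambda+\psi B(u)+w\sum_{z_t<z_u}T(t)+T(u)-\one[u=v]\Big(1-\frac1w\Big)T(u)+O\Big(JZ+\frac{GZ^8}q\Big).
\]
The last error term accounts for $|z_u-z_v|/q_s$ in \eqref{eq:stage}. Since $J=O(\ln R_0)$ and $G\ge R_0q$, the whole error is $o(\varepsilon)$, where $\varepsilon=G/Z^{11}$. Put
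\[
\mu_u=\Big\lfloor z_u-\lambda-\psi B(u)-w\sum_{z_t<z_u}T(t)-T(u)-\varepsilon\Big\rfloor.
\]
We have $B(v)-B(u)=(b-1)(z_v-z_u)$ and $\psi\le2/w$. So \eqref{eq:gaps} and \eqref{eq:T} show that $\mu_u$ increases with $z_u$. Also $0<\mu_u\le z_u$, because $\lambda\le z_u/4$.

For $z_u\le z_v$, define the integer $t_{uv}=t_{vu}=z_u-\lambda_{uv}-\mu_u$. If $u\ne v$, then $0\le t_{uv}\le2\varepsilon$. By \eqref{eq:T}, $2K\varepsilon\le t_{uu}\le G$. Add new points of three kinds:
\begin{itemize}
\item nested sets of sizes $\mu_u$, the set of size $\mu_u$ being added to all members of class $u$;
\item for each pair $u\ne v$, a set of $t_{uv}$ points added to all members of the classes $u$ and $v$;
\item for each $u$, a set of $t_{uu}-\sum_{v\ne u}t_{uv}\ge0$ points added to all members of class $u$.
\end{itemize}
This uses $O(n_0+KG)=O(n_0)$ points and turns $\lambda_{uv}$ into $z_u$.

By \eqref{eq:final}, every set of class $u$ now has size $bz_u$, and two sets with different indices, from classes $u$ and $v$, meet in $z_u$ or $z_v$ points. In particular the sets are distinct. They form a fractional $\{\frac1b\}$-intersecting family with $\Omega(kn_0/\ln k)$ members on $O(n_0)$ points.

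Given a large $n$, take $k=\lfloor c\sqrt{\ln n/\ln\ln n}\rfloor$ for a small constant $c>0$. Up to constant factors, $n_0$ is $R_0^2$ times a moderate number independent of $R_0$. We can therefore choose an admissible $R_0$ for which $n_0\asymp n$ and at most $n$ points are used. Since $k/\ln k\asymp\sqrt{\ln n}/(\ln\ln n)^{3/2}$, Theorem~\ref{thm:lower} follows. \qed

\section{The upper bound}
\label{sec:upper}

\subsection{A rank inequality}

\begin{lemma}
\label{lem:rank}
Let $c\ne0$ be rational and let $m\ge2$. Let $D$ be an invertible diagonal rational $m\times m$ matrix, and let $T$ be an $m\times m$ matrix of zeros and ones. If $\rk(TD-DT+cD)\le\rho$, then $m=O_c(\rho\sqrt{\ln m})$.
\end{lemma}

\begin{proof}
The diagonal of $TD-DT+cD$ is nonzero, so $\rho\ge1$. Fix a prime $\ell$ such that $c$ is an $\ell$-adic unit, and let $v$ be the $\ell$-adic valuation. At the cost of a factor $\ell-1$, we pass to a principal submatrix in which the unit parts of the diagonal entries of $D$ are all congruent modulo $\ell$.

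The matrix $DTD^{-1}-T-cI$ has rank at most $\rho$. Conjugating by powers of $D$ and adding gives
\begin{equation}
\label{eq:shift}
\rk(D^jTD^{-j}-T-jcI)\le j\rho\qquad(j\ge0).
\end{equation}
Let $V_j\subseteq\mathbb Q^{2m}$ be the graph of $D^jTD^{-j}$. Then $V_j=\Delta^jV_0$, where $\Delta=D\oplus D$. For a subspace $V$, let $\bar V\subseteq\F_\ell^{2m}$ be the reduction of its $\ell$-integral vectors. It has the same dimension as $V$. The graphs of $T+jcI$ and $T+(j+1)cI$ have reductions that meet trivially. So \eqref{eq:shift} gives
\begin{equation}
\label{eq:transversal}
\dim(\bar V_j\cap\bar V_{j+1})\le(2j+1)\rho.
\end{equation}

Let $h(j)$ be the least valuation of an $m\times m$ minor of $\Delta^j\binom IT$. Then
\[
h(j)=\min_S(e_S+jw_S),
\]
where $S$ ranges over the row sets of the nonzero minors of $\binom IT$, $e_S$ is the valuation of the minor, and $w_S=\sum_{i\in S}v(\Delta_{ii})$. Thus $h$ is concave and $h(0)=0$. Hadamard's inequality gives $e_S\le\frac m2\log_2m$. For a function $g$ on the integers, write
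\[
\partial_jg=\big(g(j)-g(j-1)\big)-\big(g(j+2)-g(j+1)\big).
\]

\begin{claim}
\label{claim:concave}
$\partial_jh\ge m-\dim(\bar V_j\cap\bar V_{j+1})$.
\end{claim}

To prove the claim, consider the lattices $\{x\in V_0:\Delta^tx\text{ is $\ell$-integral}\}$ for $t=j-1$ and $t=j+2$. By the elementary divisor theorem, $V_0$ has a basis $x_1,\ldots,x_m$ such that suitable multiples of the $x_i$ form a basis of either lattice. Let $\nu_i(t)$ be the least valuation of a coordinate of $\Delta^tx_i$, and put $x_i(t)=\ell^{-\nu_i(t)}\Delta^tx_i$. Let $d(t)\ge0$ be the least valuation of a maximal minor of the matrix with columns $x_i(t)$. Then $h-d-\sum_i\nu_i$ is constant, and $d(j-1)=d(j+2)=0$. Hence
\[
\partial_jh=d(j)+d(j+1)+\sum_i\partial_j\nu_i.
\]

Each $\nu_i$ is a minimum of affine functions, so $\partial_j\nu_i$ is a nonnegative integer. If it is zero, then $\nu_i$ is affine on $\{j-1,\ldots,j+2\}$, and the same coordinates attain the minimum at $j$ and at $j+1$. As the unit parts in $\Delta$ are congruent, the reductions of $x_i(j)$ and $x_i(j+1)$ are then proportional, so they lie in $\bar V_j\cap\bar V_{j+1}$. The reductions of all the $x_i(j)$ span a space of dimension at least $m-d(j)$. Therefore $\dim(\bar V_j\cap\bar V_{j+1})\ge m-d(j)-\sum_i\partial_j\nu_i$, which proves the claim.

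Put $J=\lfloor m/(4\rho)\rfloor$ and $\sigma_j=h(j+1)-h(j)$. By Claim~\ref{claim:concave} and \eqref{eq:transversal}, we have $\sigma_{j-1}-\sigma_{j+1}\ge m/2$ for $0\le j<J$. Let $S$ attain the minimum defining $h(J)$. Then $w_S\le\sigma_{J-1}$, and so
\[
\frac m2\log_2m\ \ge\ e_S=h(J)-Jw_S\ \ge\ \sum_{j=0}^{J-1}(\sigma_j-\sigma_{J-1})\ \ge\ \frac m2\cdot\frac{J(J-2)}4.
\]
Thus $J=O(\sqrt{\ln m})$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Let $A_1,\ldots,A_m$ be the nonempty members of the family. Put $a_i=|A_i|$ and $D=\operatorname{diag}(a_i)$. For $i\ne j$ we can write $|A_i\cap A_j|=\theta a_i+\theta(a_j-a_i)T_{ij}$ with $T_{ij}\in\{0,1\}$. Put $T_{ii}=0$. Then
\[
\big(|A_i\cap A_j|-\theta a_i\big)_{i,j}=\theta\Big(TD-DT+\frac{1-\theta}\theta D\Big).
\]
The left side has rank at most $n+1$. Lemma~\ref{lem:rank} gives $m=O_\theta(n\sqrt{\ln m})$, and hence $m=O_\theta(n\sqrt{\ln n})$. \qed

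\section{Discussion}
\label{sec:discussion}

As a route to their conjecture, the authors of \cite{BMM} asked whether a symmetric $m\times m$ matrix with zero diagonal and off-diagonal entries $M_{ij}\in\{a_i,a_j\}$, where the $a_i$ are positive, must have rank $\Omega(m)$. In the application to set families the $a_i$ are integers and may repeat; the problem is also studied with repetitions in \cite{BS}. In this form the answer is negative, and for rational $a_i$ we obtain the correct power of the logarithm.

\begin{corollary}
The least rank of such a matrix, over all positive rationals $a_1,\ldots,a_m$ with repetitions allowed, is $\Omega(m/\sqrt{\ln m})$ and $O(m(\ln\ln m)^{3/2}/\sqrt{\ln m})$.
\end{corollary}

\begin{proof}
The matrix $(M_{ij}-a_i)_{i,j}$ has the form $TD-DT-D$, so Lemma~\ref{lem:rank} gives the lower bound. For a bisection closed family $A_1,\ldots,A_m$ on $[n]$, the matrix $(|A_i\triangle A_j|)_{i,j}$ has the required form with $a_i=|A_i|$, and its rank is at most $n+2$. Theorem~\ref{thm:lower} gives the upper bound.
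\end{proof}

The corollary does not determine the least rank for real $a_i$, nor for pairwise distinct $a_i$.

The remaining gap between Theorems~\ref{thm:lower} and~\ref{thm:upper} has two sources in the construction. The groups in Lemma~\ref{lem:labels} have size $\ln k$ rather than bounded size, and the ground set has logarithm $k^2\ln k$ rather than $k^2$.

\begin{openproblem}
Determine the order of magnitude of $f_{1/2}(n)$. In particular, is $f_{1/2}(n)=o(n\sqrt{\ln n})$?
\end{openproblem}

Equation \eqref{eq:bezout} uses the fact that $(1-\theta)/\theta$ is an integer, so our construction covers only $\theta=1/b$. It also does not settle the belief expressed in \cite{BMM} that fractional $L$-intersecting families have $O(n^{|L|})$ members, when $|L|\ge2$.

\begin{openproblem}
Is $f_{a/b}(n)$ superlinear for irreducible fractions $a/b\in(0,1)$ with $a\ge2$? Does the bound $O(n^{|L|})$ hold for every fixed $L$ with $|L|\ge2$?
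\end{openproblem}

\end{document}
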